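\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Growth of all degrees of lattice KdV mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the birational mapping of dimension $q=r+s$ given by the
$(r,s)$-periodic reduction of the lattice potential KdV equation, for
arbitrary coprime $r>s$. For $q\neq4$ we prove that the denominators of the
iterates are distinct irreducible polynomials, and we obtain the exact
degrees, both affine and projective. This proves the conjectures made by van
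der Kamp in 2010. We then determine the order of growth of every higher degree:
the $k$-th degree of the $n$-th iterate is of order $n^{\min(2k,\,2q-2k)}$ when
$q$ is odd, and of order $n^{\min(2k,\,2q-2k,\,q-3)}$ when $q$ is even. Thus the
exceptional linear growth at $q=4$ has a counterpart in every higher even dimension.
\end{abstract}

\section{Introduction}
The complexity of a mapping can be measured by intersecting the successive
images of one subvariety with another, of complementary dimension \cite{A,Ves}.
For generic linear subspaces of dimensions $k$ and $q-k$ in $\PP^q$ one obtains
the $k$-th degrees of the iterates. Most work on integrable mappings concerns
$k=1$, the ordinary degree, whose exponential growth rate is the algebraic
entropy \cite{BV}.

Van der Kamp \cite{K} studied the ordinary degree for periodic reductions of the
lattice potential KdV equation. He derived quadratic upper bounds from two
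divisibility conjectures, checked these for finitely many periods, and observed
that the bounds seem to be attained. Roberts and Tran \cite{RT} treated many
more lattice equations, again subject to a factorisation conjecture. Mase proved
a quadratic upper bound for reductions of the Hirota--Miwa equation with the
Laurent property \cite{M1}, and gave a method for exact degrees of lattice
equations which relies on having infinitely many free initial values \cite{M2}.
Recently Dzhamay, Stokes and Willox \cite{DSW} proved quadratic growth for the
reductions of Hirota's discrete KdV equation in which one period equals $1$.
The potential mappings project onto proper invariant subvarieties of the Hirota
mappings, where growth can be slower, as it is for the period $(3,1)$.

We prove both conjectures of \cite{K} and the exactness of the resulting formulas,
for all non-exceptional coprime periods. We then go beyond the ordinary degree
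and find the order of growth of the $k$-th degree for every $k$ and every coprime
period. The closest result on higher degrees that we know of is the growth $n^{2k}$,
up to the middle dimension, for parabolic automorphisms of hyperk\"ahler
manifolds, see Amerik and Cantat \cite{AC}. The link between this growth and the
rank of a Betti map (cf.\ \cite{ACZ}) is taken from their work. Our mappings
fall outside that setting, and in even dimension they obey a different law.

\section{Outline}
Fix $\alpha\in\C\setminus\{0\}$ and coprime integers $r>s\geq1$, and put $q=r+s$.
Under the condition $u_{l,m}=u_{l+r,m+s}$ the equation
$(u_{l,m}-u_{l+1,m+1})(u_{l+1,m}-u_{l,m+1})=\alpha$ becomes
\begin{equation}\label{rec}
(x_{n+q}-x_n)\,v_n=\alpha,\qquad v_n:=x_{n+r}-x_{n+s}.
\end{equation}
Each $x_n$ lies in the field $\F=\C(x_1,\ldots,x_q)$, and
$\varphi:(x_1,\ldots,x_q)\mapsto(x_2,\ldots,x_{q+1})$ is a birational mapping of $\PP^q$.
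We use the customary tau function (cf.\ \cite{HKQT,HK}), normalised by
\begin{equation}\label{tau}
\tau_1=\cdots=\tau_q=1,\qquad \tau_n\tau_{n+q}=v_n\tau_{n+r}\tau_{n+s}\quad(n\geq1),
\end{equation}
and set $\sigma_n=x_n\tau_n$. Let
\[
d_n=\#\{(i,j)\in\Z^2:\ i,j\geq1,\ ri+sj<n\}\ \sim\ \frac{n^2}{2rs}.
\]

\begin{theorem}\label{T1}
Let $q\neq4$. The $\tau_n$ with $n>q$ are irreducible polynomials in
$x_1,\ldots,x_q$, no two of them proportional. Each $\sigma_n$ is a polynomial
coprime to $\tau_n$, and
\[
\deg\tau_n=d_n,\qquad \deg\sigma_n=d_n+1,\qquad
\deg\varphi^n=1+\sum_{j=n+1}^{n+q}d_j\ \sim\ \frac{q\,n^2}{2rs}.
\]
\end{theorem}

The $k$-th degree of a birational mapping $\psi$ of $\PP^q$ is the intersection number
$\deg_k\psi=(\pi_1^*H)^{q-k}\cdot(\pi_2^*H)^k$, where $\pi_1,\pi_2$ are the projections
from the graph of $\psi$ and $H$ is a hyperplane. We write $a\lesssim b$ if $a/b$ is bounded
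independently of $n\geq1$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\begin{theorem}\label{T2}
For all coprime $r>s\geq1$ and all $0\leq k\leq q$,
\[
\deg_k\varphi^n\asymp
\begin{cases}
n^{\min(2k,\,2q-2k)}, & q\text{ odd},\\
n^{\min(2k,\,2q-2k,\,q-3)}, & q\text{ even}.
\end{cases}
\]
\end{theorem}

For $q=4,5,6$ the lists of exponents are $(0,1,1,1,0)$, $(0,2,4,4,2,0)$ and
$(0,2,3,3,3,2,0)$, respectively.

Theorem \ref{T1} is proved in sections \ref{S3} and \ref{S4}. The main point is to
exclude unexpected cancellations, and for this a single soliton suffices.
Theorem \ref{T2} is proved in section \ref{S5}. The lower bound comes from counting
solutions of Abel's equations on the spectral curve. In even dimension a polynomial
Pell equation provides an upper bound which is smaller, by a factor $n$,
than the one that follows from quadratic growth.

\section{Exact degrees of rational mappings}\label{S3}
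In this section and the next we assume $q\neq4$.

\subsection{The three-dimensional example}
For $(r,s)=(2,1)$ we have $\tau_4=x_3-x_2$ and $\tau_5=(x_1-x_3)(x_3-x_2)+\alpha$.
We need to know that $\tau_4$ does not occur in any later denominator. It is enough
to find one orbit which starts on $\tau_4=0$ and meets no further singularity. For $\alpha=3$,
\[
x_n=n-\frac{2\sqrt3}{1+t(\sqrt3-2)^n}
\]
solves (\ref{rec}). At $t=-(\sqrt3-2)^{-4}$ the only infinite term is $x_4$,
because $\sqrt3-2$ is not a root of unity.

\subsection{Arbitrary coprime periods}
\begin{lemma}\label{sol}
There are non-zero constants $c,\beta,u$, with $u$ not a root of unity, such that
$x_n=cn+\beta/\theta_n$, where $\theta_n=1+tu^n$, solves (\ref{rec}) identically in $t$. On this solution
\begin{equation}\label{vsol}
v_n=c(r-s)\frac{\theta_n\theta_{n+q}}{\theta_{n+r}\theta_{n+s}}.
\end{equation}
\end{lemma}

\begin{proof}
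Put $a=q/(r-s)$ and consider
\begin{equation}\label{disp}
u^q+a(u^r-u^s)-1=0.
\end{equation}
Suppose that all its roots are roots of unity. Then $a$ is an algebraic integer, so
$r-s$ divides $2s$, and hence $r-s\leq2$. By Newton's identities the $s$-th powers of
the roots add up to $-sa$. One of the roots is $1$, so $sa<q$, that is, $s<r-s$.
This forces $(r,s)=(3,1)$, which we have excluded.

So we can take a root $u$ which is not a root of unity. Define $c$ and $\beta$ by
\[
c^2q(r-s)=\alpha,\qquad \beta(u^s-u^r)=c(r-s)(1-u^r)(1-u^s).
\]
Then (\ref{disp}) gives $\beta(1-u^q)=-cq(1-u^r)(1-u^s)$. Using
\[
\theta_n\theta_{n+q}-\theta_{n+r}\theta_{n+s}=tu^n(1-u^r)(1-u^s)
\]
we obtain (\ref{vsol}) and
$x_{n+q}-x_n=cq\,\theta_{n+r}\theta_{n+s}/(\theta_n\theta_{n+q})$. Their product is $\alpha$.
\end{proof}

For the excluded period $(3,1)$ the left hand side of (\ref{disp}) is $(u-1)(u+1)^3$.

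Write $\epsilon=v_1=\tau_{q+1}$, and let $\ord$ denote the order of vanishing along the
hyperplane $\epsilon=0$.

\begin{lemma}\label{conf}
For $n\geq1$ we have
\begin{equation}\label{ordv}
\ord v_n=\begin{cases}1,&n=1,\ q+1,\\-1,&n=r+1,\ s+1,\\0,&\text{otherwise}.\end{cases}
\end{equation}
If $n\neq q+1$, then $\ord\tau_n=0$ and $\ord x_n\geq0$.
\end{lemma}

\begin{proof}
Take the soliton with $t=-u^{-q-1}$, so that $\theta_n=0$ only for $n=q+1$. Its initial
values form a point of the hyperplane $\epsilon=0$. Let $\mathcal O$ be the local ring of $\C^q$ at this
point. If $v_j\in\mathcal O$, then its value at the point is given by (\ref{vsol}), by
continuity in $t$. In particular it is then a unit, unless $j=1$ or $j=q+1$.

We show by induction that $x_n\in\mathcal O$ for all $n\neq q+1$. Let $n=j+q$ with $j\geq2$, so
that $x_n=x_j+\alpha/v_j$. If $j\notin\{s+1,r+1,q+1\}$, then $x_j,v_j\in\mathcal O$ and $v_j$ is a unit.
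For $j=s+1$ and $j=r+1$ we have
\[
v_{s+1}=\frac\alpha\epsilon+x_1-x_{2s+1},\qquad v_{r+1}=-\frac\alpha\epsilon-x_1+x_{2r+1},
\]
so that $\alpha/v_{s+1}\in\epsilon+\epsilon^2\mathcal O$ and
$\alpha/v_{r+1}\in-\epsilon+\epsilon^2\mathcal O$. Finally, for $j=q+1$,
\[
v_{q+1}=v_1+\frac{\alpha}{v_{r+1}}-\frac{\alpha}{v_{s+1}}\in-\epsilon+\epsilon^2\mathcal O,
\]
and so $x_{2q+1}=x_1+\alpha/\epsilon+\alpha/v_{q+1}\in\mathcal O$. This completes the induction and
proves (\ref{ordv}). By (\ref{tau}) and (\ref{ordv}), $\ord\tau_n$ is $1$ for $n=q+1$ and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}, affine part]
We first show by induction on $n>q$ that $\sigma_n$ and $\tau_n$ are polynomials, and that
$\tau_n$ is irreducible. We do so by shifting the initial values, as in \cite{KMMT}.
The claim holds for $\tau_{q+1}=\epsilon$ and $\sigma_{q+1}=x_1\epsilon+\alpha$.

The rings $\mathcal A=\C[x_1,\ldots,x_q]$ and $\mathcal A'=\C[x_2,\ldots,x_{q+1}]$ both contain
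$\epsilon$, and $\mathcal A[\epsilon^{-1}]=\mathcal A'[\epsilon^{-1}]$. By (\ref{tau}) the quotient
\[
\frac{\tau_n}{\tau_{n-1}\circ\varphi}=\frac{\sigma_n}{\sigma_{n-1}\circ\varphi}
\]
is an integer power of $\epsilon$, since its values for $n=2,\ldots,q+1$ are $1,\ldots,1,\epsilon$.
Let $n>q+1$. The induction hypothesis, applied in $\mathcal A'$, shows that $\sigma_n$ and $\tau_n$ lie
in $\mathcal A[\epsilon^{-1}]$, where $\tau_n$ is irreducible or a unit. By Lemma \ref{conf} both lie in
$\mathcal A$, and $\epsilon\nmid\tau_n$. Hence $\tau_n$ is irreducible or constant.

By (\ref{tau}) and (\ref{vsol}), on the soliton each $\tau_j/\theta_j$ is a non-zero constant
times a Laurent monomial in $\theta_1,\ldots,\theta_q$. So at $t=-u^{-n}$ we have
\[
\tau_n=0,\qquad \sigma_n\neq0,\qquad \tau_j\neq0\quad(j<n).
\]
Therefore $\tau_n$ is not constant, which completes the induction. It also follows that
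$\tau_n$ divides neither $\sigma_n$ nor any earlier $\tau_j$.

Extend $\deg$ to $\F$ as the degree of the numerator minus that of the denominator.
By induction, $x_n$ differs from the initial value with the same index modulo $q$ by a
function of negative degree, and $\deg v_n=1$ because $r\not\equiv s \pmod q$. Hence $\deg\sigma_n=\deg\tau_n+1$, and
$\deg\tau_n$ satisfies the recurrence
\[
d_{n+q}=d_{n+r}+d_{n+s}-d_n+1\quad(n\geq1),\qquad d_1=\cdots=d_q=0.
\]
So does the lattice point count $d_n$, by inclusion--exclusion on the conditions $i\geq2$ and $j\geq2$.
\end{proof}

In \cite{K} one writes $x_n=a_n/b_n$ without cancelling common factors. Here $b_1=\cdots=b_q=1$
and $b_n=b_{n-q}w_n$ for $n>q$, where $w_n=a_{n-r}b_{n-s}-a_{n-s}b_{n-r}$. Let $g_n=\gcd(a_n,b_n)$.

\begin{corollary}[Conjecture 1 of \cite{K}]
For all $n>q$ we have $w_n^2\mid g_{n+q}$.
\end{corollary}

\begin{proof}
We may take $g_n=b_n/\tau_n$. From $w_n=-b_{n-r}b_{n-s}v_{n-q}$ and (\ref{tau}) we get
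\[
w_n=-g_{n-r}g_{n-s}\tau_n\tau_{n-q},\qquad g_n=-g_{n-q}g_{n-r}g_{n-s}\tau_{n-q}^2.
\]
Thus $g_{n+q}=-g_ng_{n+s}g_{n+r}\tau_n^2$. The first three factors are divisible by
$g_{n-r}g_{n-s}\tau_{n-q}^2$, by $g_{n-r}$ and by $g_{n-s}$, respectively.
\end{proof}

\section{Exact degrees of projective mappings}\label{S4}
\begin{proof}[Proof of Theorem \ref{T1}, projective part]
Multiply $(x_{n+1},\ldots,x_{n+q},1)$ by $\tau_{n+1}\cdots\tau_{n+q}$. This gives polynomials
of maximal degree $1+d_{n+1}+\cdots+d_{n+q}$. A common prime factor would be one of the $\tau_j$.
But $\tau_j$ does not divide the component $\sigma_j\prod_{i\neq j}\tau_i$.
\end{proof}

In homogeneous coordinates $\varphi$ is the quadratic mapping
\[
(X_1,\ldots,X_q,X_0)\mapsto(X_2Y,\ldots,X_qY,\,X_1Y+\alpha X_0^2,\,X_0Y),\qquad Y=X_{r+1}-X_{s+1}.
\]
Iterate it without cancellation, and let $t_n$ be the multiplicity of the initial factor $Y$
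in the last component of the $n$-th iterate.

\begin{corollary}[Conjecture 2 of \cite{K}]
We have $t_1=1$, and $t_{n+1}-2t_n$ equals $-1$ for $n=r,s$, equals $1$ for $n=q$, and vanishes
otherwise. For $n>q$ all components of the $n$-th iterate are divisible by $Y^{t_n}$.
\end{corollary}

\begin{proof}
At $X_0=1$ the $n$-th iterate is $\ell_n\cdot(x_{n+1},\ldots,x_{n+q},1)$, where $\ell_0=1$ and
$\ell_n=\ell_{n-1}^2v_n$. Now apply Lemma \ref{conf}.
\end{proof}

\section{Growth of higher degrees}\label{S5}
From now on $q=4$ is allowed. We use two standard facts about birational mappings $\psi$ of $\PP^q$.
\begin{itemize}
\item The sequence $k\mapsto\deg_k\psi$ is log-concave, by the Khovanskii--Teissier inequalities
\cite[\S1.6]{L}.
\item Up to a constant factor, $\deg_k$ is submultiplicative under composition. If $H$ is replaced by
a big and nef divisor on a smooth projective birational model, $\deg_k\psi$ changes by a factor which is bounded
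above and below by positive constants independent of $\psi$. See \cite{DS} and \cite[Theorem 1]{D}.
\end{itemize}
By submultiplicativity it suffices to prove Theorem \ref{T2} for $\Phi=\varphi^{2s}$. We write
$\delta_k=\deg_k\Phi^n$. Reversing the order of the coordinates conjugates $\varphi$ to $\varphi^{-1}$, so
\begin{equation}\label{sym}
\delta_k=\delta_{q-k},\qquad\delta_0=1.
\end{equation}

For $F_1,\ldots,F_q\in\F$ let $[F_1,\ldots,F_q]$ be the degree of $\F$ over $\C(F_1,\ldots,F_q)$,
or $0$ if the $F_i$ are algebraically dependent. A transcendence basis $z_1,\ldots,z_q$ of $\F$ defines
a generically finite morphism from a smooth projective model to $(\PP^1)^q$. The pull-back of
$\mathcal O(1,\ldots,1)$ is big and nef. Expanding its intersection numbers gives
\begin{equation}\label{multi}
\delta_k\asymp\sum_{|I|=q-k,\ |J|=k}[z_I,\ z_J\circ\Phi^n],
\end{equation}
where $z_I=(z_i)_{i\in I}$. We will choose a basis adapted to the dynamics.

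\subsection{Spectral coordinates}
The constructions in this subsection are of a standard type, cf.\ \cite{HK} and
\cite[Chapter IIIa]{Mum}. We give details because our monodromy matrix is degenerate at infinity. Let
\[
U(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad
L(x,y;\nu)=U(x)\begin{pmatrix}0&\nu\\1&0\end{pmatrix}U(-y)=\begin{pmatrix}x&\nu-xy\\1&-y\end{pmatrix},
\]
so that
\begin{equation}\label{two}
L(y,z;\nu')L(x,y;\nu)=U(y)\begin{pmatrix}\nu'&0\\x-z&\nu\end{pmatrix}U(-y).
\end{equation}
To the step $n\to n+s$ we attach $L_n=L(x_n,x_{n+s};\lambda)$, and to the step $n\to n-r$ we attach
$M_n=L(x_n,x_{n-r};\lambda-\alpha)$. By (\ref{two}), equation (\ref{rec}) gives $M_{n+s}L_n=L_{n-r}M_n$.
Let $T_n$ be the product along a closed walk from $n$ with $r$ steps of the first kind and $s$ of the
second, later steps standing to the left. It does not depend on the order of the steps, and
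\[
T_{n+s}L_n=L_nT_n,\qquad T_{n-r}M_n=M_nT_n.
\]
Hence the following polynomials in $\lambda$ do not depend on $n$:
\[
\Delta=\tr T_n,\qquad \Pi=\det T_n=(-1)^q\lambda^r(\lambda-\alpha)^s,\qquad R=\Delta^2-4\Pi.
\]

Put $m=\lfloor(q-1)/2\rfloor$, and let $g=m$ for $q$ odd and $g=m-1$ for $q$ even. Write $T=T_1$, with
entries $T_{ij}$, and $V=T_{21}$. By (\ref{two}), two consecutive steps contribute $\lambda I$ plus a matrix
independent of $\lambda$ with lower left entry $x-z$. These entries telescope along the walk, which gives the following.
\begin{itemize}
\item If $q$ is odd, $V$ is monic of degree $g$, and $T_{11}$ and $-T_{22}$ both have the form
$x_1\lambda^m+O(\lambda^{m-1})$. We put $\Delta_0=0$.
\item If $q$ is even, $T=\lambda^{m+1}I+\lambda^mC+O(\lambda^{m-1})$ with $C_{21}=0$ and $\tr C=-s\alpha$.
So $\deg V\leq g$, and $R=\omega^2\lambda^{2m}+\cdots$ with $\omega=C_{11}-C_{22}$. The matrix $C$ is invariant
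under $\Phi$, which conjugates $T$ by a matrix $\lambda I+O(1)$. We put $\Delta_0=2\lambda^{m+1}-s\alpha\lambda^m$.
\end{itemize}
In both cases
\[
\Delta=\Delta_0+h_{m-1}\lambda^{m-1}+\cdots+h_0,
\]
and $h=(h_0,\ldots,h_{m-1})$ consists of integrals. Write $V=\kappa\widetilde V$ with $\widetilde V$ monic.
As a list of coordinates, $V$ will mean the $m$ functions consisting of the $g$ lower coefficients of
$\widetilde V$ and, for $q$ even, $\kappa$. For $q$ odd put $E=x_1$. For $q$ even let $E$ be the pair of
$\Phi$-invariant functions $C_{12}$ and $C_{12}\circ\varphi^s$. The next lemma is proved in the appendix.

\begin{lemma}\label{basis}
The polynomial $V$ has degree exactly $g$, and $z=(h,V,E)$ is a transcendence basis of $\F$.
\end{lemma}

For generic $h$ we have $\Delta(0)\Delta(\alpha)\neq0$, and $R$ has $m+g+1$ simple roots. Indeed, a multiple root
requires $h_0$ to be a critical value of the non-constant algebraic function $2\sqrt\Pi-(\Delta-h_0)$.
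The spectral curve
\[
\Gamma_h:\quad \mu^2-\Delta\mu+\Pi=0,\qquad\text{or}\qquad w^2=R,\quad w=2\mu-\Delta,
\]
then has genus $g$. A bar denotes the involution $w\mapsto-w$, and $P$ is the point $\lambda=\mu=0$.
For $q$ odd there is one point at infinity. For $q$ even there are two, $\infty_\pm$, where $w\sim\pm\omega\lambda^m$.
By Lemma \ref{basis}, for generic $x$ the roots $\lambda_1,\ldots,\lambda_g$ of $V$ are distinct and are not roots
of $\lambda R$. Let $D$ be the sum of the points $(\lambda,\mu)=(\lambda_i,T_{11}(\lambda_i))$.
A superscript $(n)$ denotes composition with $\Phi^n$.

\begin{lemma}\label{shift}
There is $G_n\in\F(\lambda,w)$ which, for generic $x$, has divisor
\[
D^{(n)}-D+n(P-\bar P)
\]
on $\Gamma_h$. For $q$ even it satisfies $G_n(\infty_-)=1$ and $G_n(\infty_+)=\kappa^{(n)}/\kappa$.
\end{lemma}

\begin{proof}
Let $(\chi_j,1)^{\rm t}$ be the eigenvector of $T_j$ with eigenvalue $\mu$, and let $D_j$ be the divisor
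attached to $T_j$ as above. The formula $\chi_1=(w+T_{11}-T_{22})/(2V)$ and its shifts show that $\chi_j$ has
polar divisor $D_j+\infty_j$, where $\infty_j$ is a point at infinity. For $q$ even, $\infty_1=\infty_+$ and
$\chi_1\sim\omega\lambda/\kappa$ there. The relation $T_{j+s}L_j=L_jT_j$ gives
\begin{equation}\label{ric}
(\chi_j-x_{j+s})(\chi_{j+s}-x_j)=\lambda.
\end{equation}
So $\chi_j-x_{j+s}$ vanishes on $D_{j+s}$. It also vanishes at $P$, because $L_j$ is a right factor of $T_j$
and annihilates $(x_{j+s},1)^{\rm t}$ at $\lambda=0$. These are all of its $g+1$ zeros, so its divisor is
$D_{j+s}+P-D_j-\infty_j$. By (\ref{ric}), the polar divisor of $\lambda$ is $\infty_j+\infty_{j+s}$. Hence
\[
G_1=\frac{(\chi_1-x_{1+s})(\chi_{1+s}-x_{1+2s})}{\lambda}
=\frac{\chi_1-x_{1+s}}{\chi_{1+2s}-x_{1+s}}
=\frac{\chi_{1+s}-x_{1+2s}}{\chi_{1+s}-x_1}
\]
has the required divisor. For $q$ even, the second expression gives the value at $\infty_+$ and the third
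gives the value at $\infty_-$. Finally take $G_n=G_1G_1^{(1)}\cdots G_1^{(n-1)}$.
\end{proof}

\subsection{The variation of the periods}
Let $\eta$ be the unique differential on $\Gamma_h$ which has simple poles with residues $1$ and $-1$ at $P$ and
$\bar P$, is regular elsewhere, and has purely imaginary periods. By uniqueness it is odd under the involution, so
\[
\eta=\frac{B\,d\lambda}{\lambda w},\qquad \deg B\leq g,\quad B(0)=-\Delta(0).
\]
The polynomial $B$ is determined by a non-singular real linear system, so it is real analytic in $h$.
Locally in $h$, choose $2g$ cycles forming a homology basis and, for $q$ even, a path from $\infty_-$ to $\infty_+$.
Integrating $\eta/(2\pi i)$ along them gives a vector
\[
\Theta(h)\in\R^{2g}\times\C^{m-g}\cong\R^{2m}.
\]

\begin{lemma}\label{twist}
The differential of $\Theta$ is invertible on a dense open set of $h\in\C^m$.
\end{lemma}

The first half of the proof is a usual argument in Whitham theory, cf.\ \cite{Kr}.

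\begin{proof}
Consider the polynomial
\[
A=\lambda(\lambda-\alpha)\Bigl(\Delta'-\frac{\Delta\Pi'}{2\Pi}\Bigr)
=\lambda(\lambda-\alpha)\Delta'-\tfrac12(q\lambda-r\alpha)\Delta.
\]
The term $\Delta_0$ contributes nothing above degree $m$, so $\deg A=m$ for generic $h$. Also $A(\alpha)\neq0$, and
\begin{equation}\label{Rp}
R'=\frac{2\Delta A}{\lambda(\lambda-\alpha)},\quad \Delta\neq0\qquad\text{at the roots of }R.
\end{equation}

Suppose that $\dot\Theta=0$, where the dot is the derivative at fixed $\lambda$ along a non-zero real tangent
vector to $\C^m$. Then $\dot\Delta\neq0$ and $\deg\dot\Delta<m$. The odd differential $\dot\eta$ has no periods.
Its only poles are at the finite branch points, of order at most two and without residue. So
$\dot\eta=d(N/w)$ for a polynomial $N$. The odd function $N/w$ vanishes at infinity; for $q$ even this uses the
last component of $\dot\Theta=0$. Thus $\deg N\leq g$, and
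\begin{equation}\label{exact}
\frac{\dot B}{\lambda}-\frac{B\Delta\dot\Delta}{\lambda R}=N'-\frac{NR'}{2R}.
\end{equation}
By (\ref{Rp}) and (\ref{exact}), the equality
\begin{equation}\label{NA}
NA=(\lambda-\alpha)B\dot\Delta
\end{equation}
holds at the $m+g+1$ roots of $R$. Both sides have degree at most $m+g$, so it is an identity.
Since $A(\alpha)\neq0$ and $\deg\dot\Delta<\deg A$, the polynomials $A$ and $B$ have a common root.

It remains to show that they are coprime on a dense open set. The polynomial $A$ is of degree one in $h$.
If $m\geq2$, the coefficients of $h_0$ and $h_1$ are coprime polynomials in $\lambda$, so $A$ is irreducible in
$\C[h,\lambda]$. Hence, over a Zariski open set of $h$, the roots of $A$ form a connected $m$-sheeted covering.
This is trivially so for $m=1$ too. On the covering, $B$ is a real analytic function. Either its zero set is
nowhere dense, and we are done, or $A$ divides $B$ for all these $h$.

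For $q$ even the second case is impossible, as $B\neq0$ and $\deg B<m$. For $q$ odd it means $B=cA$, where
$c=B(0)/A(0)=-2/(r\alpha)$. Then $\eta$ is holomorphic in $h$, so its periods, being imaginary, are constant.
We may therefore take $\dot\Delta=1$ above. This gives $\dot B=-c(q\lambda-r\alpha)/2$ and, by (\ref{NA}),
$N=c(\lambda-\alpha)$. Letting $\lambda\to\infty$ in (\ref{exact}) yields $-cq/2=c-cq/2$, a contradiction.
\end{proof}

\subsection{The lower bound}
\begin{proposition}\label{low}
$\delta_m\gtrsim n^{m+g}$.
\end{proposition}

\begin{proof}
By (\ref{multi}) it suffices to show that $[V,E,V^{(n)}]\gtrsim n^{m+g}$ for large $n$. Choose a generic point $x^*$ at which
$(h,V,E)$ are local coordinates and $d\Theta$ is invertible. Stars denote values at $x^*$. Near this point $D$ is a
holomorphic function $D(h,\widetilde V)$. We take the contours defining $\Theta$ to avoid $D^*$.

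For monic $\widetilde V,\widetilde W$ near $\widetilde V^*$, put $D'=D(h,\widetilde W)$. Let $\zeta$ be the
differential with at most simple poles, residue divisor $D'-D$ and imaginary periods. Let
$\Theta_1(h,\widetilde V,\widetilde W)$ be the vector obtained from $\zeta$ as $\Theta$ was from $\eta$. It is
smooth, so $\Theta+\Theta_1/n$ tends to $\Theta$ in $C^1$. Hence there are balls $\mathcal U$ about $h^*$ and
$\mathcal V$ about $\Theta(h^*)$ such that $h\mapsto\Theta+\Theta_1/n$ maps $\mathcal U$ diffeomorphically onto a set
containing $\mathcal V$. This holds for all large $n$ and all $\widetilde V,\widetilde W$ in a fixed neighbourhood
of $\widetilde V^*$.

For $q$ odd put $W=\widetilde W$ and $\Xi=0$. For $q$ even let $\xi$ range over the open disc of radius $1/4$ about the
last component of $n\Theta(h^*)$, and put $W=\kappa e^{2\pi i\xi}\widetilde W$ and $\Xi=(0,\ldots,0,\xi)$. With
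$(V,E)$ near $(V^*,E^*)$, the triples $(V,E,W)$ fill a non-empty open set $\Omega_n\subset\C^q$. Consider the equation
\begin{equation}\label{abel}
n\Theta(h)+\Theta_1(h,\widetilde V,\widetilde W)=\mathbf k+\Xi,\qquad \mathbf k\in\Z^{2g}\times\Z^{m-g}.
\end{equation}
There are $\asymp n^{m+g}$ vectors $\mathbf k$ such that $(\mathbf k+\Xi)/n\in\mathcal V$ throughout $\Omega_n$.
For each of them (\ref{abel}) has a unique solution $h\in\mathcal U$. Taking the point with coordinates $(h,V,E)$
defines a continuous map $x_{\mathbf k}:\Omega_n\to\C^q$. Different $\mathbf k$ give different points.

By (\ref{abel}), $G=\exp\int(n\eta+\zeta)$ is a meromorphic function on $\Gamma_h$ with divisor $D'-D+n(P-\bar P)$.
For $q$ even, $G(\infty_+)/G(\infty_-)=e^{2\pi i\xi}$. The $g$ points of $D'$ have distinct $\lambda$-coordinates, so
$D'$ is the only effective divisor in its class. Therefore the point $x_{\mathbf k}$ determines $D'$, then $G$ up to a
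constant, and so $W$. Thus $x_{\mathbf k}$ is injective, and it is open by invariance of domain.

It follows that on a dense open subset of $\Omega_n$ all the points $x_{\mathbf k}$ lie in the Zariski open set where
$\Phi^n$ is regular and Lemma \ref{shift} applies. There $D^{(n)}$ is linearly equivalent to $D'$. Hence
$D^{(n)}=D'$, the quotient $G_n/G$ is constant, and $V^{(n)}=W$. So the rational map $(V,E,V^{(n)})$ takes every value in a
non-empty open set at $\gtrsim n^{m+g}$ points.
\end{proof}

\subsection{The even-dimensional case}
\begin{proposition}\label{up}
If $q$ is even, then $\delta_{m+1}\lesssim\delta_m\lesssim n\,\delta_{m-1}$.
\end{proposition}

\begin{proof}
Consider a term of (\ref{multi}) in which $J$ contains one of the invariants $h,E$. Either the term vanishes, or
that index can be moved from $J$ to $I$. So the term is $\lesssim\delta_{k-1}$. There are only $m$ other coordinates,
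and this proves the first inequality.

For the second it remains to bound the non-zero terms $[z_I,\widetilde V^{(n)},\kappa^{(n)}]$. Regard $\F$ as a
function field in one variable over $\C(z_I,\widetilde V^{(n)})$. The height of $F\in\F$ is the degree of its polar divisor,
\[
\hgt F=[z_I,\widetilde V^{(n)},F]=\sum_{\mathfrak p}\deg\mathfrak p\,\log^+|F|_{\mathfrak p},
\qquad |F|_{\mathfrak p}=e^{-\ord_{\mathfrak p}F},
\]
where $\mathfrak p$ runs over the places. The coefficients of $\widetilde V^{(n)}$ have height $0$. By (\ref{multi}) each
$z_i$, and hence each fixed rational function of the $z_i$, has height $\lesssim\delta_{m-1}$. So we must show that
$\gamma=\kappa^{(n)}/\kappa$ has height $\lesssim n\delta_{m-1}$.

By Lemma \ref{shift} the function $\lambda^n\widetilde VG_n$ has no finite poles, so it equals $X+Yw$ with
$X,Y\in\F[\lambda]$. The same lemma gives $G_n\bar G_n=\gamma\widetilde V^{(n)}/\widetilde V$. With $d=n+g$ we obtain
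\begin{equation}\label{pell}
X^2-RY^2=\gamma Z,\qquad Z=\lambda^{2n}\widetilde V\widetilde V^{(n)},\qquad
X=\tfrac12(1+\gamma)\lambda^d+O(\lambda^{d-1}).
\end{equation}

Fix a place, and extend its absolute value to an algebraic closure of $\F$. Let $\Lambda\geq1$ be the largest absolute
value among the coefficients of the monic polynomials $R/\omega^2,\widetilde V,\widetilde V^{(n)}$ and the
reciprocal of the discriminant of $R/\omega^2$. All roots of $R$ and $Z$ have absolute value at most $\Lambda$. By the
product formula for the discriminant, distinct roots of $R$ are at distance at least $\Lambda^{-c}$, where $c>0$ depends only on $q$.

Take a root $\lambda_0$ of $R$ and a radius $0<\rho<\Lambda^{-c}$, and use the multiplicative Gauss norm
\[
\Bigl\|\sum a_i(\lambda-\lambda_0)^i\Bigr\|=\max_i|a_i|\rho^i.
\]
The largest $i$ attaining the maximum is the number of zeros in the disc $|\lambda-\lambda_0|\leq\rho$. If
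$\|X^2\|>\|\gamma Z\|$, then by (\ref{pell}) the polynomials $X^2$ and $RY^2$ would have equally many zeros in this disc.
But the first number is even and the second is odd. Therefore
\[
|1+\gamma|^2\rho^{2d}\leq\|X^2\|\leq\|\gamma Z\|\leq|\gamma|\Lambda^{2d}.
\]
If $|\gamma|>1$ then $|1+\gamma|=|\gamma|$. Letting $\rho\to\Lambda^{-c}$ we conclude that
\[
\log^+|\gamma|\leq2d(c+1)\log\Lambda.
\]
Summing over all places gives $\hgt\gamma\lesssim n\delta_{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By (\ref{sym}) we may assume $k\leq q/2$. By log-concavity, $\delta_k^{1/k}$ is non-increasing in $k\geq1$.
So for $q\neq4$ Theorem \ref{T1} gives $\delta_k\leq\delta_1^k\lesssim n^{2k}$.

If $q$ is odd, Proposition \ref{low} gives $\delta_k\geq\delta_m^{k/m}\gtrsim n^{2k}$ for all $k\leq m$, as required.

If $q=2m+2$, then $\delta_{m-1}\lesssim n^{2m-2}$, which is trivial for $q=4$. Propositions \ref{low} and \ref{up} give
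\[
n^{2m-1}\lesssim\delta_m\lesssim n\,\delta_{m-1}\lesssim n^{2m-1}.
\]
Thus $\delta_m\asymp n^{q-3}$ and $\delta_{m-1}\asymp n^{2m-2}$. As before, the latter implies $\delta_k\asymp n^{2k}$
for $k\leq m-1$. Finally $\delta_{m+1}^2\geq\delta_m\delta_{m+2}=\delta_m^2$, and so Proposition \ref{up} gives
$\delta_{m+1}\asymp\delta_m$.
\end{proof}

\section{Conclusion}
The degree formulas proposed in \cite{K} hold exactly for every coprime period with $q\neq4$ and every $\alpha\neq0$.
The higher degrees explain the remaining period. In even dimension the motion has $g=q/2-2$ abelian directions, each
contributing a factor $n^2$, and one multiplicative direction, contributing a factor $n$. The ordinary degree
detects the latter only when $g=0$, that is, for the period $(3,1)$. For $2\leq k\leq q-2$ we have found the order of
growth of $\deg_k\varphi^n$, but not its leading coefficient or an exact formula. These questions, and the case of
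periods which are not coprime, are not settled here.

\appendix
\section{Independence of the spectral coordinates}
We prove Lemma \ref{basis}. Compute $T$ along the closed walk which stays in $\{1,\ldots,q\}$. It visits the initial
values in an order $y_0=x_1$, $y_1=x_{1+s},\ldots$, with indices taken modulo $q$. Put $f_j=y_{j-1}-y_{j+1}$. Then
\[
T=U(y_1)KU(-y_1),\qquad K=K_q\cdots K_1,\qquad K_j=\begin{pmatrix}f_j&\nu_j\\1&0\end{pmatrix},
\]
where $\nu_j\in\{\lambda,\lambda-\alpha\}$ and $\nu_1=\lambda$. The $f_j$ are non-zero linear forms, and
$f_1,\ldots,f_{2m}$ is a basis of their span. The first column of $K_j\cdots K_1$ is $(p_j,p_{j-1})^{\rm t}$, where
\[
p_0=1,\qquad p_1=f_1,\qquad p_j=f_jp_{j-1}+\nu_jp_{j-2}.
\]
In particular $V=p_{q-1}$. For any constant $\lambda$, the polynomial $p_j(\lambda)$ in $x$ has leading form
$f_1\cdots f_j$, so it is not zero.

\medskip\noindent
{\bf Step 1: generically, $V$ has $g$ simple roots.}
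The polynomial $V$ is weighted homogeneous if $x$ has weight $1$ and $\lambda,\alpha$ have weight $2$. Since
$\deg V\leq g$, the property is open, and it suffices to find one example with $\alpha=0$. Take $x$ real with
$f_1,\ldots,f_{q-2}>0$. The functions $Q_j=\lambda p_{j-1}/p_j$ satisfy $Q_1=\lambda/f_1$ and
$Q_j=\lambda/(f_j+Q_{j-1})$. By induction, $0<\arg Q_j\leq\arg\lambda$ for $\lambda$ in the upper half-plane and $j\leq q-2$.
Hence the real rational function $Q_{q-2}$ preserves the upper half-plane, and so takes each real value only with
multiplicity one.

For $j\leq q-2$ we have $\deg p_j=\lfloor j/2\rfloor$ and $p_j(0)>0$, and consecutive $p_j$ are coprime by the
recurrence. So $Q_{q-2}$ has degree $m$. The roots of $V$ are the finite solutions of $Q_{q-2}=-f_{q-1}$. They are
simple, and there are at least $m-1$ of them. This proves the claim for $q$ even. For $q$ odd we already know that $\deg V=m$.

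\medskip\noindent
{\bf Step 2: the $f_j$ are algebraic over $\C(h,V)$.}
Consider $p_q=K_{11}=T_{11}-y_1V$. For $q$ odd it has degree at most $g$. For $q$ even its terms of degree above $g$ are
$\lambda^{m+1}+\frac12(\omega-s\alpha)\lambda^m$, and $\omega^2\in\C[h]$. At each root $\lambda_i$ of $V$ the matrix $K$ is
triangular, so $p_q(\lambda_i)$ is a root of $\mu^2-\Delta(\lambda_i)\mu+\Pi(\lambda_i)$. At $\lambda=0$ the second
column of $K$ vanishes, so $p_q(0)=\Delta(0)$. Interpolation at the $g+1$ distinct points
$0,\lambda_1,\ldots,\lambda_g$ shows that the coefficients of $p_q$ are algebraic over $\C(h,V)$.

The rational function $p_j/p_{j-1}=f_j+\nu_jp_{j-2}/p_{j-1}$ determines $f_j$, as its value at the zero of $\nu_j$,
and then it determines $p_{j-1}/p_{j-2}$. Starting from $p_q/V$ we recover all the $f_j$. They generate a field of
transcendence degree $2m$, so the $2m$ functions $h,V$ are algebraically independent.

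\medskip\noindent
{\bf Step 3: the remaining coordinates.}
For $q$ odd, $\F$ is generated by the $f_j$ and $E=x_1$. For $q$ even it is generated by the $f_j$, $y_1$ and $y_2$.
In that case $\omega^2-4h_{m-1}$ is constant, so $\omega\neq0$. From $T=U(y_1)KU(-y_1)$ we see that $C_{12}+\omega y_1$
is a polynomial in the $f_j$. Starting the walk one step later shows the same for
$C_{12}\circ\varphi^s\pm\omega y_2$, with a suitable sign. So in both cases $\F$ is algebraic over the field generated by
the $q$ functions $h,V,E$. \hfill$\square$

\end{document}
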